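\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Degenerations of two dimensional modular $(\varphi,\Gamma)$-modules over arbitrary $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newtheorem*{haupt}{Theorem A}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\G}{{\mathcal G}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\St}{{\mathcal S}}
\newcommand{\ty}{{\bf t}}
\newcommand{\cyc}{\overline{\varepsilon}}
\newcommand{\val}{{\rm val}}

\begin{document}

\maketitle

\begin{abstract}
For every prime $p$ and every finite extension $F/{\mathbb Q}_p$ we stratify the reduced moduli stack of \'etale $(\varphi,\Gamma)$-modules of rank two by inertial characters and partial conductors, and we determine the closure of every stratum. The closure order is given by explicit inequalities, it is graded by dimension, and each of its instances is realized by a family over the affine line. For $F$ unramified and $p$ odd our strata generically coincide with sets introduced by Grosse-Kl\"onne. We show that in general his finer partition violates the frontier condition.
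\end{abstract}

\tableofcontents

\vspace{1cm}

Throughout, $p$ is any prime and $F$ is any finite extension of ${\mathbb Q}_p$, with ramification index $e$, residue field $\F_q$, $q=p^f$, and absolute Galois group $\G_F$. Coefficients are taken in $k=\overline{\F}_p$. Let $\X$ be the reduced stack over $k$ of \'etale $(\varphi,\Gamma)$-modules of rank two \cite{eg}. By \cite{pham} it does not matter whether these are cyclotomic or Lubin-Tate. The isomorphism classes of its $k$-points form a topological space $|\X|$, whose elements are the continuous two dimensional representations $W$ of $\G_F$ over $k$. Let $X\subset|\X|$ be the set of those $W$ which are not tr\`es ramifi\'ee.

{\bf (1)} Which representations are limits of a given family of extensions of characters? For $F$ unramified and $p>2$, Grosse-Kl\"onne \cite{gk} singles out a basis in each space of extensions. Its coordinate subspaces define sets $\V(\ell,w,\I)$ of representations. He constructs one-parameter degenerations between these sets and computes the order which they generate. For the sets of top dimension he shows, using known results on Serre weights, that there are no further limits (\cite[Theorem 8.2]{gk}). For the smaller sets this is asserted in \cite[\S4.3]{gk}, but not proved. At the end of \cite[\S8]{gk} the problem is raised of realizing a composite of such degenerations by a single family.

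Here we define strata for all $F$ and all $p$, determine their closures exactly, and realize every point of a closure as the limit of a single family. No genericity assumption is made.

{\bf (2)} To state the result, consider triples $s=(\alpha,\beta,M)$, where $\alpha,\beta\in\Z_{(p)}/\Z$ and $M=(M_i)_{i\in\Z}$ is an $f$-periodic sequence of non-negative rational numbers. Put
$$\rho_i=\frac{M_{i+1}}{p},\qquad \delta_i=M_i-\rho_i,\qquad n(s)=\sum_{i=0}^{f-1}\lceil\delta_i\rceil,\qquad \kappa=\frac{ep}{p-1}.$$
We call $s$ a {\it datum} in the following two cases.

$\bullet$ {\it Tame data:} $M=0$ and $\{q\alpha,q\beta\}=\{\alpha,\beta\}$. We identify $(\alpha,\beta,0)$ with $(\beta,\alpha,0)$.

$\bullet$ {\it Wild data:} $M\ne0$, $q\alpha=\alpha$, $q\beta=\beta$, and all $\delta_i\ge0$. Whenever $\delta_i>0$, the number $M_i$ is a unit of $\Z_{(p)}$ with class $p^i(\beta-\alpha)$ modulo $\Z$.

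Let $\E$ be the finite set of data with $M_i<\kappa$ for all $i$. Every $W\in X$ has a datum $s(W)\in\E$. The entries $\alpha,\beta$ record the inertial characters of $W$, with $\alpha$ belonging to the subrepresentation if $W$ is wildly ramified. The $M_i$ are partial conductors, one for each embedding of $\F_q$ in $k$. They are read off from the pole orders of the extension class, see subsection \ref{secext}. The strata are
$$\V(s)=\{W\in X\,|\,s(W)=s\}.$$
For a datum $s$ and $r\in{\mathbb R}$ define an unordered pair of elements of ${\mathbb R}/\Z$ and a real number by
\begin{gather*}
\ty_i^s(r)=\{p^i\alpha+\tfrac r2,\ p^i\beta-\tfrac r2\},\qquad
\Phi_i^s(r)=\begin{cases}pr&\text{if }\delta_i=0,\\ M_i+|pr-M_i|&\text{if }\delta_i>0.\end{cases}
\end{gather*}
Put $\epsilon(s)=1$ if $q\alpha=\alpha$, and $\epsilon(s)=-1$ otherwise. We write $s\succeq s'$ if there are real numbers $r_i$, $i\in\Z$, such that for all $i$
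\begin{gather}
r_{i+f}=\epsilon(s')r_i,\qquad \ty_i^{s'}(r_i)=\ty_i^s(\rho_i),\qquad |\Phi_i^{s'}(r_{i-1})-r_i|\le\delta_i.\label{order}
\end{gather}
Here $\rho_i$ and $\delta_i$ are those of $s$. This is a finite check: the last condition forces $|r_i|\le\rho_i$, and the second leaves at most two classes modulo $2\Z$ for $r_i$.

\begin{haupt} Let $s\in\E$.

(a) The set $\V(s)$ is non-empty, irreducible and locally closed, of dimension $n(s)$. Its closure in $|\X|$ is
$$Z(s)=\coprod_{s\succeq s'}\V(s').$$

(b) For every $W\in Z(s)$ there is an \'etale $(\varphi,\Gamma)$-module over $k[\tau]$ whose fibre at $\tau=0$ is $W$ and whose fibres at all $\tau\in k^\times$ lie in $\V(s)$.

(c) The boundary $Z(s)-\V(s)$ is the union of at most $3f$ explicitly given sets $Z(s'')$, each of dimension $n(s)-1$.
\end{haupt}

The tr\`es ramifi\'ee representations are added in Proposition \ref{tres}, which gives a stratification of all of $|\X|$.

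{\bf (3)} The irreducible components of $X$ are among the $Z(s)$, so Theorem A describes the intersection of any collection of them. In Theorem \ref{weights} we deduce, for all $F$ and all $p$, that the components through $W$ give the weights of its crystalline lifts. For $p>2$ this consequence is the theorem of Caraiani, Emerton, Gee and Savitt \cite{cegs}, rederived for unramified $F$ in \cite{gk}.

For $F$ unramified, $p>2$ and $\ell\ne0$ we identify the basis of \cite{gk} with ours (Proposition \ref{compare}). In the generic case of \cite{gk} his strata are ours, and the reducible limits found there are the only ones (Corollary \ref{generic}). Otherwise his partition can be finer than ours, and for every $f\ge2$ it has a member whose closure is not a union of members (Proposition \ref{counter}). So the closure statement of \cite[\S4.3]{gk} needs a correction, and Theorem A supplies one.

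Our strata are defined using a choice of a uniformizer and its $p$-power roots, as those of \cite{gk} use a Lubin-Tate coordinate. We do not claim that they are independent of this choice.

{\bf (4)} Besides \cite{gk}, the closest earlier results are the following. Kansal \cite{kan} determined the pairs of components of $\X$ which meet in codimension one. For $F$ unramified and $p>2$, the crystalline loci with Hodge-Tate gaps at most $p$ are studied in \cite{bbh}, and Kansal, Levin and Savitt \cite{kls} classify the inclusions between them. For a fixed pair of characters, the subspaces of extension classes belonging to Serre weights are made explicit in \cite{ddr}, \cite{cegm}, \cite{bs}.

Several of our tools are borrowed. Monomial bases of extension groups are used in \cite{gls} and \cite{cegm}. The action of Frobenius on the Bruhat-Tits building, and its fixed point, were introduced for the study of Kisin varieties by Pappas and Rapoport \cite[\S6]{pr}, and used for ${\rm GL}_2$ by Hellmann \cite{he}. Extending a Galois action by a contraction is an argument of Caruso and Liu \cite{cl}, see also \cite[\S4.5]{eg}. What we add is a canonical point of the tree, usually not a vertex, relative to which Frobenius becomes the map $\Phi_i^s$. For the norm given by this point the contraction works on all of $\G_F$ as soon as $M_i<\kappa$ for all $i$.

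{\bf (5)} Section \ref{secex} writes out the result for $f=1$. Section \ref{sectree} interprets the relation (\ref{order}) on the tree. Section \ref{secgal} passes from $\varphi$-modules to $(\varphi,\Gamma)$-modules. Parts (a) and (b) of Theorem A are proved in section \ref{secdeg}, and part (c) in section \ref{seccomb}. Section \ref{secwt} treats Serre weights. Section \ref{secunr} contains the comparison with \cite{gk}, and is the only place where results of that paper are used.\\

{\bf Notations:} Put $\xi=q-1$. Periodic means $f$-periodic. We identify $k$ with the residue field of $\overline F$. Fix a uniformizer $\pi$ of $F$. Let $C$ be the tilt of the completion of $\overline F$, and let $u\in C$ be a compatible system of $p$-power roots of $\pi$. Valuations are normalized by $\val(\pi)=\val(u)=1$. Let $\G_\infty\subset\G_F$ be the stabilizer of $u$. The two groups have the same tame quotient. For $g\in\G_F$ the element $g(u)/u$ is a system of $p$-power roots of unity, whence
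\begin{gather}\val(g(u)/u-1)\ge\kappa.\label{gu}\end{gather}
A character of inertia has {\it exponent} $\alpha\in\Z_{(p)}/\Z$ if it is the reduction of $g\mapsto\pi^\alpha/g(\pi^\alpha)$. Let $\cyc$ be the mod $p$ cyclotomic character. An extension of $\chi$ by $\chi\cyc$ is {\it tr\`es ramifi\'ee} if its class has non-zero cup product with an unramified class in $H^1(\G_F,k)$.

\section{The case $f=1$}\label{secex}

This section only serves as an illustration. For $f=1$ the wild data in $\E$ are
$$\langle w,b\rangle=\Big(\frac{w}{p-1},\frac{w+b}{p-1},\frac{b}{p-1}\Big),\qquad w\in\Z/(p-1)\Z,\quad 0<b<ep,\quad p\nmid b.$$
Here $\delta_0=b/p$, so the stratum has dimension $\lceil b/p\rceil$. Let $a\in[1,p-1]$ be the residue of $b$ modulo $p$. Theorem \ref{graded} describes the boundary as follows.

If $b<p$, it consists of two tame strata. With $\alpha=w/(p-1)$ their data are
$$\Big(\alpha,\ \alpha+\frac{b}{p-1},\ 0\Big)\qquad\mbox{and}\qquad\Big(\alpha+\frac{b}{p^2-1},\ \alpha+\frac{pb}{p^2-1},\ 0\Big).$$
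The first arises when the extension class tends to zero. The second consists of irreducible representations. For $F={\mathbb Q}_p$ nothing else occurs.

If $b>p$, the irreducible components of the boundary belong to

(I) $\langle w,b-p+1\rangle$ if $a\ne p-1$, and $\langle w,b-2p+2\rangle$ if $a=p-1$;

(II) $\langle w+a,b-2a\rangle$;

(III) $\langle w+1,b-p-1\rangle$, provided that $a\ne1$.

\section{$\varphi$-modules and trees}\label{sectree}

Let $A$ be a finitely generated $\F_q$-algebra. A {\it $\varphi$-module over $A$} is a periodic sequence $D=(D_i)$ of finite projective $A((u))$-modules with maps $\varphi:D_{i-1}\to D_i$ which are semilinear for the $A$-linear substitution $u\mapsto u^p$ and have bijective linearizations. Over $k$ we use the field $K=k\otimes_{\F_q}\F_q((u))$ in place of $A((u))$, so every object over $k$ is defined over a finite field. By Fontaine's theory, $\varphi$-modules over $k$ are equivalent to representations of $\G_\infty$, through
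$$D(W)=(W\otimes_{\F_p}\F_q((u))^{\rm sep})^{\G_\infty}.$$
The summands $D_i$ belong to the embeddings $\F_q\to k$, with $D_0$ belonging to the inclusion. In this section all $\varphi$-modules are over $k$, and $D$ has rank two.

\subsection{Extension classes}\label{secext}

A {\it norm} on a $K$-vector space is a function $\nu(\sum a_jz_j)=\min_j(\val(a_j)+\nu_j)$, for some basis $(z_j)$ and real numbers $\nu_j$. The basis is then called orthogonal, with weights $\nu_j$.

A $\varphi$-module $N$ of rank one has basis vectors $z_i$ with $\varphi z_{i-1}\in k^\times u^\Z z_i$. The sets $k^\times u^\Z z_i$ do not depend on this choice, and we call their elements {\it monomials}. There is a unique periodic system of norms $\nu$ on the $N_i$ with $\nu(\varphi y)=p\nu(y)$, the {\it invariant norm}. If the character of $N$ has exponent $\alpha$, then $\nu(N_i-\{0\})=p^i\alpha+\Z$.

Let $D$ be an extension of $D''$ by $D'$, where $D'$ has exponent $\alpha$ and $D''$ has exponent $\beta$. We say that the extension has exponents $(\alpha,\beta)$. Put $N={\rm Hom}(D'',D')$, and let $|y|=-\nu(y)$ be the pole order of $y\in N_i$. Periodic sections $\sigma_i:D_i''\to D_i$ give elements
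$$y_i=\varphi(\sigma_{i-1})-\sigma_i\in N_i.$$
This identifies ${\rm Ext}^1(D'',D')$ with the cokernel of $\varphi-1$ on $\bigoplus_{i\bmod f}N_i$. For $m\in p^i(\beta-\alpha)+\Z$ let $[i,m]$ denote a monomial in $N_i$ of pole order $m$. Call it {\it reduced} if $m>0$ and $m\in\Z_{(p)}^\times$.

\begin{lem}\label{basis} (a) The reduced monomials, together with $[0,0]$ if $N$ is trivial, form a basis of ${\rm Ext}^1(D'',D')$.

(b) For a wild datum $s=(\alpha,\beta,M)$ there are $n(s)$ reduced monomials $[i,m]$ with $m\le M_i$. There are $ef$ reduced monomials with $m<\kappa$.
\end{lem}

{\sc Proof:} (a) On elements of negative pole order $\varphi-1$ is bijective. The monomials with $m=0$ contribute a line to the cokernel if $N$ is trivial, and nothing otherwise. Those with $m>0$ form disjoint $\varphi$-strings $[i,m],[i+1,pm],\ldots$, each beginning with a reduced monomial.

(b) The non-reduced $[i+1,m]$ with $0<m\le M_{i+1}$ correspond under $\varphi$ to all $[i,m]$ with $0<m\le\rho_i$. So the first number equals the number of all $[i,m]$ with $\rho_i<m\le M_i$, which is $n(s)$. Likewise the second equals the number of all $[i,m]$ with $\kappa/p\le m<\kappa$, and $\kappa-\kappa/p=e$.\hfill$\Box$\\

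{\bf Definition:} Write the class of an extension $D$ in this basis. Let $m_i$ be the largest $m$ such that $[i,m]$ occurs, and $m_i=0$ if there is none. Put
$$M_i=\max_{j\ge0}\,p^{-j}m_{i+j},\qquad s(D)=(\alpha,\beta,M).$$
If $D$ is irreducible, put $s(D)=(\alpha,\beta,0)$, where $\alpha$ and $\beta=q\alpha\ne\alpha$ are the exponents of its inertial characters. Put $s(W)=s(D(W))$.\\

This is well defined, because a non-split extension has only one submodule of rank one. As $M_i=\max\{m_i,M_{i+1}/p\}$, the triple $s(D)$ is a datum. An extension with exponents $(\alpha,\beta)$ has a given wild datum $(\alpha,\beta,M)$ if and only if
\begin{gather}\mbox{only $[i,m]$ with $m\le M_i$ occur, and $[i,M_i]$ occurs if $\delta_i>0$.}\label{stratum}\end{gather}
In particular every datum is of the form $s(D)$.

We have $M_i=\sum_{j\ge0}p^{-j}\delta_{i+j}$. For a wild datum $\rho_i\notin\Z_{(p)}$, since $\rho_i=p^{-j}M_{i+j}$ for the least $j\ge1$ with $\delta_{i+j}>0$. Thus an equation $p^i\alpha+\rho_i/2=p^i\beta'-\rho_i/2$ with $\beta'\in\Z_{(p)}/\Z$ is impossible in the wild case. Consequently
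\begin{gather}\mbox{a datum $s$ is determined by $(\delta_i)_i$ and any one of the $\ty_i^s(\rho_i)$.}\label{determined}\end{gather}

\subsection{The centre}

Let $T_i$ be the set of norms on $D_i$ which induce the invariant norm on $\det D_i$. Every norm can be moved into $T_i$ by adding a constant. With the metric $d(\nu,\nu')=\max(\nu-\nu')-\min(\nu-\nu')$, the set $T_i$ is the Bruhat-Tits tree of ${\rm SL}(D_i)$, with edges of length one. The {\it type} of a point is the unordered pair of its weights modulo $\Z$. We use the following standard facts.

(T1) The vertices are the points whose type has two equal entries. The group ${\rm SL}(D_i)$ preserves types and is transitive on edges, and distinct points of a closed edge have distinct types. Hence the types along a geodesic are determined by those along an initial piece. If $v$ is a vertex, the types of $v$ and $x$ determine $d(v,x)$ up to sign and modulo $2\Z$. Together with $\lceil d(v,x)\rceil$ they therefore determine $d(v,x)$.

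(T2) Applying $\varphi$ to an orthogonal basis and multiplying its weights by $p$ defines a map $\varphi:T_{i-1}\to T_i$. It multiplies distances and types by $p$. At a vertex it induces a projective linear bijection between the sets ${\mathbb P}^1(k)$ of directions. If $x$ is not a vertex, the subtree $\varphi T_{i-1}$ has just two directions at $\varphi x$.

(T3) Let $D$ be an extension as above. For a section $\sigma$ and $r\in{\mathbb R}$, let $x_i(\sigma,r)$ be the orthogonal sum of $\nu+r/2$ on $D_i'$ and $\nu-r/2$ on $\sigma D_i''$. As $r$ varies this is a geodesic line, with types $\{p^i\alpha+r/2,p^i\beta-r/2\}$. These lines cover $T_i$, and
\begin{gather*}
x_i(\sigma,r)=x_i(\sigma',r')\iff r=r'\ge|\sigma-\sigma'|,\\
\varphi x_{i-1}(\sigma,r)=x_i(\varphi\sigma,pr).
\end{gather*}

If $D$ is irreducible, it is induced from the unramified quadratic extension. So $D_i=D_i'\oplus D_{i+f}'$ for a $\varphi$-stable, $2f$-periodic sequence of lines $D'_i$. We then use (T3) with the section $\sigma_i$ whose image is $D'_{i+f}$. In this case $y_i=0$ and $x_{i+f}(\sigma_{i+f},r)=x_i(\sigma_i,-r)$.

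\begin{lem}\label{centre} There is a unique periodic sequence $Q_i\in T_i$ such that $\varphi Q_{i-1}$ is the point of $\varphi T_{i-1}$ nearest to $Q_i$, for all $i$. If $s=s(D)$, then $Q_i$ has type $\ty_i^s(\rho_i)$ and $d(Q_i,\varphi Q_{i-1})=\delta_i$.
\end{lem}

{\sc Proof:} Projection to $\varphi T_{i-1}$ followed by $\varphi^{-1}$ is a map $T_i\to T_{i-1}$ with Lipschitz constant $1/p$. This gives uniqueness.

If $D$ is reducible, choose the $\sigma_i$ so that $(y_i)$ is a combination of the basis in Lemma \ref{basis}. In all cases put $Q_i=x_i(\sigma_i,\rho_i)$. As $|y_i|\le M_i=p\rho_{i-1}$, we have
$$\varphi Q_{i-1}=x_i(\sigma_i+y_i,M_i)=x_i(\sigma_i,M_i),$$
which has distance $\delta_i$ from $Q_i$. Suppose $\delta_i>0$. Then $Q_{i-1}$ is not a vertex, because $\rho_{i-1}\notin\Z_{(p)}$. So near $\varphi Q_{i-1}$ the tree $\varphi T_{i-1}$ coincides with the line $x_i(\sigma_i+y_i,\cdot)$. Since $|y_i|=M_i$, no point $x_i(\sigma_i,r)$ with $r<M_i$ lies on that line. Hence the geodesic from $\varphi Q_{i-1}$ to $Q_i$ leaves $\varphi T_{i-1}$ at once.\hfill$\Box$\\

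We call $Q$ the {\it centre} of $D$. By (\ref{determined}), its types and the distances $d(Q_i,\varphi Q_{i-1})$ determine $s(D)$.

\subsection{The relation $\succeq$}

{\bf Definition:} Let $s$ be a datum. An {\it $s$-point} of $D$ is a periodic sequence $x_i\in T_i$ such that $x_i$ has type $\ty_i^s(\rho_i)$ and $d(x_i,\varphi x_{i-1})\le\delta_i$, for all $i$.

\begin{pro}\label{tent} The $\varphi$-module $D$ has an $s$-point if and only if $s\succeq s(D)$.
\end{pro}

{\sc Proof:} Put $s'=s(D)$, mark its invariants by a prime, and write $\Phi_i=\Phi_i^{s'}$. Take $\sigma_i$ and $Q_i$ as in the last proof. If $Q_i$ is not a vertex, define $R_i:T_i\to{\mathbb R}$ by
$$R_i(x)=\rho_i'\pm d(x,Q_i),$$
with the sign $+$ on that component of $T_i-\{Q_i\}$ which contains the $x_i(\sigma_i,r)$ with $r>\rho'_i$. The $Q_i$ are vertices only if $s'$ is tame with $\alpha'=\beta'$. In that case put $R_i(x)=d(x,Q_i)$.

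The map $R_i$ does not increase distances, and $R_{i+f}=\epsilon(s')R_i$. By (T1), a point $x$ has type $\ty_i^{s'}(R_i(x))$. Moreover
\begin{gather}R_i(\varphi x)=\Phi_i(R_{i-1}(x)).\label{semi}\end{gather}
Indeed, if $\delta_i'=0$, then $\varphi$ maps $Q_{i-1}$ to $Q_i$ and respects the signs. If $\delta_i'>0$, the geodesic from $Q_i$ to $\varphi x$ passes through $\varphi Q_{i-1}$, so that $R_i(\varphi x)=M_i'+p\,d(x,Q_{i-1})$. Hence an $s$-point $x$ gives the solution $r_i=R_i(x_i)$ of (\ref{order}).

Conversely, let $(r_i)$ solve (\ref{order}). If $s'$ is tame with $\alpha'=\beta'$, we may replace $r_i$ by $|r_i|$. If now $s'$ is tame, or if $r_i\ge\rho_i'$ for all $i$, put $x_i=x_i(\sigma_i,r_i)$. Then $\varphi x_{i-1}=x_i(\sigma_i,pr_{i-1})$ and $\Phi_i(r_{i-1})=pr_{i-1}$, so $x$ is an $s$-point.

There remains the case where $s'$ is wild and $r_j<\rho_j'$ for some $j$. If also $\Phi_j(r_{j-1})<\rho_j'$, then $\delta_j'=0$ and $r_{j-1}<\rho_{j-1}'$. As some $\delta_i'$ is positive, after decreasing $j$ we have
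$$r_j<\rho_j'\le\Phi_j(r_{j-1}).$$
Choose any $x_j$ with $R_j(x_j)=r_j$. For $i=j+1,\ldots,j+f-1$ in turn, choose a geodesic line through $Q_i$ and $\varphi x_{i-1}$. It is mapped isometrically onto ${\mathbb R}$ by $R_i$. Let $x_i$ be its point above $r_i$, and extend $x$ periodically. By (\ref{semi}) we have $d(x_i,\varphi x_{i-1})=|r_i-\Phi_i(r_{i-1})|$ for these $i$. The same holds for $i=j$, because $Q_j$ lies between $x_j$ and $\varphi x_{j-1}$.\hfill$\Box$

\begin{lem}\label{mono} (a) Let $s(D)=(\alpha',\beta',M')$, and let $x_i\in T_i$ be periodic with $d(x_i,\varphi x_{i-1})=d_i$. Then $M_i'\le\sum_{j\ge0}p^{-j}d_{i+j}$.

(b) If $s\succeq s'$, then $M_i'\le M_i$ for all $i$, and $M'=M$ only if $s'=s$.

(c) If two data $s,s'$ have the same $(\alpha,\beta)$, and $M_i'\le M_i$ for all $i$, then $s\succeq s'$.
\end{lem}

{\sc Proof:} (a) We may assume that $s'=s(D)$ is wild. Put $r_i=R_i(x_i)$. Then $pr_{i-1}\le\Phi_i^{s'}(r_{i-1})\le r_i+d_i$, and iteration gives $r_i\le\sum_{j\ge1}p^{-j}d_{i+j}$. If $\delta_i'>0$, then
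\begin{gather}M_i'\le\Phi_i^{s'}(r_{i-1})\le r_i+d_i,\label{bound}\end{gather}
which is the claim. For the other $i$ use $M_i'=M_{i+1}'/p$.

(b) The inequality follows from (a) and Proposition \ref{tent}. Suppose $M'=M$. If $M=0$, then all $r_i=0$. Otherwise choose $i$ with $\delta_i>0$. We have seen that $r_i\le\rho_i$, and (\ref{bound}) gives $r_i\ge\rho_i$. In both cases $s'=s$ by (\ref{determined}).

(c) Take $r_i=\rho_i$.\hfill$\Box$

\section{From $\varphi$-modules to $(\varphi,\Gamma)$-modules}\label{secgal}

Let $A$ be a finitely generated $\F_q$-algebra. Let $C_A^+$ be the $u$-adic completion of ${\mathcal O}_C\otimes_{\F_p}A$, and put $C_A=C_A^+[1/u]$. For rational $a$ we write $\val(c)\ge a$ if $c\in u^aC_A^+$. An {\it action} on a $\varphi$-module $D$ over $A$ is a continuous semilinear action of $\G_F$ on its scalar extension $D_C$ to $C_A$, which commutes with $\varphi$ and for which $\G_\infty$ fixes $D$. By \cite[Proposition 2.7.8]{eg}, \'etale $(\varphi,\Gamma)$-modules over $A$ are equivalent to $\varphi$-modules over $A$ with an action. For finite $A$ the corresponding representation is $W=D_C^{\varphi=1}$, and $D=D(W)$.

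A {\it weighting} of $D$ is a periodic choice of bases of the $D_i$ and of rational weights for the basis vectors. For a matrix $P$ whose rows have weights $\nu_a$ and whose columns have weights $\nu_b'$, put
$$\val(P)=\min_{a,b}\,(\val(P_{ab})+\nu_a-\nu_b').$$
Let $P_i$ be the matrix of $\varphi:D_{i-1}\to D_i$. Its rows get the weights of $D_i$, and its columns get $p$ times those of $D_{i-1}$. The {\it gaps} of the weighting are the numbers $-\val(P_i)-\val(P_i^{-1})$. Over a finite field a weighting defines points $x_i\in T_i$, and the gaps are the distances $d(x_i,\varphi x_{i-1})$. If the norms themselves lie in $T_i$, both $\val(P_i^{\pm1})$ equal $-\frac12d(x_i,\varphi x_{i-1})$.

Fix $s\in\E$ and put $\eta=\kappa-\max_iM_i>0$. Call an action {\it small} if the matrices $G_i(g)$ of all $g\in\G_F$ satisfy
\begin{gather}\val(G_i(g)-1)\ge\rho_i+\eta.\label{small}\end{gather}
By (\ref{gu}), a matrix $P$ over $A((u))$ satisfies $\val(gP-P)\ge\val(P)+\kappa$. As $\rho_i+\eta\le\kappa$, smallness depends only on the norms and not on the orthogonal bases.

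\begin{lem}\label{contract} A weighted $\varphi$-module over $A$ with gaps at most $\delta_i$ has a unique small action. If the $P_i$ are upper triangular, so are the $G_i(g)$. Their diagonal entries then depend only on the diagonal entries of the $P_i$ modulo $A^\times$.
\end{lem}

{\sc Proof:} Fix $g$. Commutation with $\varphi$ means that $(G_i(g))_i$ is fixed by the map
$$\Theta(G)_i=P_i\,\varphi(G_{i-1})\,g(P_i)^{-1}.$$
The matrix $\Theta(1)_i-1=(P_i-gP_i)g(P_i)^{-1}$ has valuation at least $\kappa-\delta_i\ge\rho_i+\eta$. If $\val(G_i-G_i')\ge\rho_i+c$ for all $i$, then
$$\val(\Theta(G)_i-\Theta(G')_i)\ge p\rho_{i-1}+pc-\delta_i=\rho_i+pc.$$
So $\Theta$ preserves the set defined by (\ref{small}) and has a unique fixed point in it, namely $\lim_n\Theta^n(1)$. The limit is uniform in $g$, hence continuous in $g$, and it is $1$ for $g\in\G_\infty$. The set (\ref{small}) is a group stable under $\G_F$, so uniqueness gives $G_i(gg')=G_i(g)\,g(G_i(g'))$. The last assertions hold for each $\Theta^n(1)$.\hfill$\Box$

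\begin{pro}\label{bij} (a) Over $k$, the representation given by Lemma \ref{contract} lies in $X$.

(b) The map $W\mapsto D(W)$ is a bijection from $X$ to the set of isomorphism classes of $\varphi$-modules $D$ over $k$ with $s(D)\in\E$.
\end{pro}

{\sc Proof:} (a) Suppose that the representation $W$ is an extension of $\chi_2$ by $\chi_1$, defined over a finite field $\F$. Choose orthogonal bases whose first vectors span $D(\chi_1)$. Over $\F[\theta]/(\theta^2)$, multiply the first column of $P_0$ by $1+\theta$. The gaps do not change. Lemma \ref{contract} deforms $W$ to an extension of $\chi_2$ by $\chi_1\mu$, where $\mu$ is a non-trivial unramified deformation of the trivial character. So the class of $W$ is killed by the connecting map for $\mu$. That map is cup product with a non-zero unramified class.

(b) Fix characters $\chi_1,\chi_2$ and put $\chi=\chi_1\chi_2^{-1}$. Let $H\subset H^1(\G_F,\chi)$ be the subspace of classes which are not tr\`es ramifi\'ee. By local duality and the Euler characteristic formula, $\dim H=ef+\dim H^0(\G_F,\chi)$. Let $H'\subset{\rm Ext}^1(D(\chi_2),D(\chi_1))$ be the span of the basis vectors $[i,m]$ with $m<\kappa$. It has the same dimension, by Lemma \ref{basis}.

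An extension $D$ with class in $H'$ has $s(D)\in\E$. Apply Lemma \ref{contract} to its centre, using triangular bases. By (a), the class of $D$ is the restriction of a class in $H$. Comparing dimensions, restriction maps $H$ isomorphically onto $H'$. Non-split extensions are classified on either side by $\chi_1$, $\chi_2$ and the line spanned by the class. Semisimple representations are tame, so they correspond bijectively.\hfill$\Box$

\section{Degeneration}\label{secdeg}

For $s\in\E$ put $Z(s)=\{W\in X\,|\,s\succeq s(W)\}$.

\begin{pro}\label{closed} (a) Let $D$ be a $\varphi$-module of rank two over $A$, and let $s$ be a datum. The $k$-points $a$ of ${\rm Spec}(A)$ with $s\succeq s(D_a)$ form a closed set.

(b) For $s\in\E$ the set $Z(s)$ is closed in $|\X|$.
\end{pro}

{\sc Proof:} (a) Represent the entries of $\ty_i^s(\rho_i)$ by weights in $[0,1)$. A norm of this type amounts to the lattice $L_i=\{\nu\ge0\}$ together with, if the two weights differ, a line in $L_i/uL_i$. For an $s$-point, the entries of the $P_i^{\pm1}$ have poles of order bounded in terms of $s$. The systems of lattices in $D$ which obey such a bound are parametrized by an algebraic space proper over $A$. This is \cite[Corollary 2.6]{pr} or \cite[Theorem 3.1.4]{eg}, after multiplying the lattices by a fixed power of $u$. Adding the lines we get a proper space $Y$ over $A$.

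Locally on $Y$, say over ${\rm Spec}(A')$, bases adapted to the lattices and lines give a weighting. To be an $s$-point means that $\val(P_i^{\pm1})\ge-\delta_i/2$ and that $\det P_i$ has a prescribed valuation. These are lower bounds for the valuations of the entries and determinants of the $P_i^{\pm1}$, hence closed conditions. By Proposition \ref{tent} the set in question is the image of this closed subset of $Y$.

(b) Suppose that $D$ carries an action, and impose (\ref{small}) in addition. This is again a closed condition, because $C_{A'}/u^aC_{A'}^+$ is a free $A'$-module. The image in ${\rm Spec}(A)$ consists of those fibres $W$ whose action is small for some $s$-point. Such $W$ lie in $Z(s)$, by Proposition \ref{bij}(a). Conversely, if $W\in Z(s)$, the small action attached to an $s$-point of $D(W)$ gives a representation isomorphic to $W$, by Proposition \ref{bij}. So the preimage of $Z(s)$ in ${\rm Spec}(A)$ is closed.\hfill$\Box$\\

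The next lemma produces all the families we need.

\begin{lem}\label{straight} Let $D$ be a $\varphi$-module over $k$. Let $x_i\in T_i$ and $n_i\in\Z_{\ge0}$ be periodic, with no $x_i$ a vertex. Assume for each $i$ that either $n_i=0$ and $x_i=\varphi x_{i-1}$, or $\varphi x_{i-1}$ is a vertex and $d(x_i,\varphi x_{i-1})<n_i$. Then there are $H_i(\tau)\in{\rm SL}(D_i\otimes_kk[\tau])$ with $H_i(0)=1$ and the following property. For every $\tau\in k^\times$, the $\varphi$-module $D_\tau$ given by the maps $\varphi_\tau=H_i(\tau)^{-1}\circ\varphi$ has centre $x$, and $\lceil d(x_i,\varphi_\tau x_{i-1})\rceil=n_i$.
\end{lem}

{\sc Proof:} If $n_i=0$ put $H_i=1$. Otherwise write $n=n_i$. Follow the geodesic from $v_0=\varphi x_{i-1}$ through the edge containing $x_i$, and then go back and forth on that edge. This gives a path of vertices $v_0,\ldots,v_n$ whose last edge contains $x_i$. Let $\Sigma_0$ consist of the two neighbours of $v_0$ in $\varphi T_{i-1}$, and put $\Sigma_j=\{v_{j-1}\}$ for $0<j<n$.

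If $v_{j+1}\notin\Sigma_j$ put $h_j=1$. Otherwise choose a basis of the lattice $v_j$ such that, in the projective line of its neighbours, $v_{j+1}=0$ and $\Sigma_j\subset\{0,\infty\}$. Let $h_j$ be the elementary matrix in this basis which acts by $z\mapsto z+\tau$. In both cases $h_j$ fixes $v_j$, and $h_jv_{j+1}\notin\Sigma_j$ for $\tau\ne0$.

Put $H_i=h_0\cdots h_{n-1}$ and $v_j'=h_0\cdots h_{j-1}v_j$. The triple $(v'_{j-1},v'_j,v'_{j+1})$ is the image of $(v_{j-1},v_j,h_jv_{j+1})$ under $h_0\cdots h_{j-1}$. So for $\tau\ne0$ the path $v_0',\ldots,v_n'$ is a geodesic, and it leaves $\varphi T_{i-1}$ at $v_0'=v_0$. Its last edge contains $H_ix_i$. Now apply $H_i^{-1}$.\hfill$\Box$

\begin{satz}\label{main} Statements (a) and (b) of Theorem A hold.
\end{satz}

{\sc Proof:} We begin with (b). If $s$ is tame, then $Z(s)=\V(s)$ by Lemma \ref{mono}, and the constant family will do. Let $s$ be wild, and let $x$ be an $s$-point of $D(W)$. If $\delta_i>0$, then $\varphi x_{i-1}$ has type $\ty_i^s(M_i)$, so it is a vertex. Apply Lemma \ref{straight} with $n_i=\lceil\delta_i\rceil$. For $\tau\ne0$ we get $d(x_i,\varphi_\tau x_{i-1})=\delta_i$ by (T1), and hence $s(D_\tau)=s$ by (\ref{determined}).

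The family is defined over $\F[\tau]$ for a finite field $\F$. Weight it by orthogonal bases of the $x_i$. The bounds $\val(P_i^{\pm1})\ge-\delta_i/2$ hold for every $\tau\in k$, hence over $\F[\tau]$. Lemma \ref{contract} makes the family a $(\varphi,\Gamma)$-module. Its fibres are as required, by Proposition \ref{bij}.

Together with Proposition \ref{closed}, this shows that $Z(s)$ is the closure of $\V(s)$. Thus $\succeq$ is transitive on $\E$, and it is antisymmetric by Lemma \ref{mono}(b). So $\V(s)$ is the complement in $Z(s)$ of finitely many closed sets $Z(s')$.

Let $s$ be wild. Parametrize the pairs of characters with exponents $(\alpha,\beta)$ by $\Gm^2$. Let $U$ be the variety of combinations of reduced monomials, and of $[0,0]$ if $\alpha=\beta$, which satisfy (\ref{stratum}). The triangular $\varphi$-module over $\Gm^2\times U$, weighted by the $x_i(\sigma_i,\rho_i)$, has gaps $\delta_i$. Lemma \ref{contract} gives a morphism $\Gm^2\times U\to\X$ with image $\V(s)$, which is therefore irreducible. Over the dense open set where the two characters differ, we can omit $[0,0]$ without changing the image. The parameter space then has dimension $n(s)+2$, by Lemma \ref{basis}. A fibre consists of the pairs of a parameter and an isomorphism with a given $W$, and the diagonal torus $\Gm^2$ permutes these simply transitively. So $\dim\V(s)=n(s)$.

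A tame stratum is in the same way the image of $\Gm$, $\Gm^2$ or ${\rm GL}_2$, which parametrize the possible actions of Frobenius. The fibres have dimension $1$, $2$ or $4$ respectively, so the stratum has dimension $0$.\hfill$\Box$\\

For $\beta\in\xi^{-1}\Z/\Z$ let $\St_\beta\subset|\X|$ be the set of all extensions of $\chi$ by $\chi\cyc$, where $\chi$ runs through the characters of exponent $\beta$.

\begin{pro}\label{tres} The set $\St_\beta$ is closed and irreducible, and $\St_\beta-X$ is dense in it. If $\V(s)\cap\St_\beta$ is non-empty, its closure is $Z(s)\cap\St_\beta$. Hence the non-empty sets among
$$\St_\beta-X,\qquad \V(s)\cap\St_\beta,\qquad \V(s)-\bigcup_\beta\St_\beta$$
partition $|\X|$, and the closure of each is a union of such sets.
\end{pro}

{\sc Proof:} Write the characters of exponent $\beta$ as unramified twists $\chi_\lambda$ of one of them, $\lambda\in\Gm$. The pairs $(W,\lambda)$ with $\det W=\chi_\lambda^2\cyc$ form a closed locus in $\X\times\Gm$ which is finite over $\X$. On it the condition ${\rm Hom}(\chi_\lambda\cyc,W)\ne0$ is closed, because the Herr complex is perfect and compatible with base change \cite[Theorem 5.1.22]{eg}. So $\St_\beta$ is closed.

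It is the image of $\Gm\times H^1(\G_F,\cyc)$, in which the tr\`es ramifi\'ee classes are dense. Suppose that it meets $\V(s)$. By Lemma \ref{mono}, the preimage of $Z(s)$ is the product of $\Gm$ with a linear subspace. The preimage of $\V(s)$ is open, hence dense, in it. Finally, $\St_\beta$ and $\St_{\beta'}$ with $\beta\ne\beta'$ can meet only if $\cyc^2=1$, and if they meet, their intersection is the set of all split members of either one.\hfill$\Box$

\section{The combinatorics of elementary degenerations}\label{seccomb}

Fix a wild datum $s\in\E$. All $\varphi$-modules in this section are over $k$ and have a determinant of exponent $\alpha+\beta$. Let $b_i$ be the least element of $p^i(\beta-\alpha)+\Z$ above $\rho_i$. The {\it upper end} of an edge of $T_i$ is its end of type $\ty_i^s(b_i)$. For an edge $E$ of $T_{i-1}$ and $c\in[0,p]$, let $E[c]\in T_i$ be the point of $\varphi E$ at distance $c$ from the image of the upper end. Let $\B(v,n)$ denote the closed ball of radius $n$ around $v$.\\

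{\bf Definition:} A {\it pattern} is a periodic sequence of pairs $(c_i,n_i)$, where either $n_i\in\Z_{>0}$ and $c_i\in\{1,\ldots,p-1\}$, or $n_i=0$ and $c_i\in\{\frac12,\frac32,\ldots,p-\frac12\}$. A {\it chain} for it in $D$ is a periodic sequence of edges $E_i\subset T_i$ such that $E_i\subset\B(E_{i-1}[c_i],n_i)$ if $n_i>0$, and $E_i$ has midpoint $E_{i-1}[c_i]$ if $n_i=0$.

\begin{lem}\label{pattern} Every pattern has a datum $s''$, with $n(s'')=\sum_{i=0}^{f-1}n_i$, characterized as follows. Every $D$ with a chain satisfies $s''\succeq s(D)$, and some $D$ with a chain satisfies $s(D)=s''$.
\end{lem}

{\sc Proof:} Modules with a chain exist: choose any $D$ and any edges, and compose $\varphi$ with suitable elements of the ${\rm SL}(D_i)$. Given a chain, define periodic $x_i\in E_i$ by
\begin{gather}\varphi x_{i-1}=E_{i-1}[c_i]\quad\mbox{if }n_i>0,\qquad\varphi x_{i-1}=x_i\quad\mbox{if }n_i=0.\label{pts}\end{gather}
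There is a unique solution, as $\varphi^{-1}$ is a contraction. By (T1) and (T2) its types depend only on the pattern. If all $n_i=0$, then $x$ is the centre, and we take the tame datum with these types. Otherwise no $x_i$ is a vertex, and we take $s''=s(D_1)$, with $D_1$ as in Lemma \ref{straight}. By (T1) and (\ref{determined}) this depends only on the pattern, and $x$ is an $s''$-point of $D$. The $E_i$ are also a chain in $D_1$.\hfill$\Box$\\

From now on $(c_i,n_i)$ is the pattern with $n_i=\lceil\delta_i\rceil$ and
\begin{gather}c_i=pb_{i-1}-M_i\quad\mbox{if }n_i>0,\qquad c_i=pb_{i-1}-b_i+\tfrac12\quad\mbox{if }n_i=0.\label{own}\end{gather}
By (T1), formula (\ref{pts}) matches its chains with the $s$-points, so its datum is $s$. For such a chain let $w_i$ be the upper end of $E_i$, and put $v_i=E_{i-1}[c_i]$. Comparing types gives
\begin{gather}w_i=E_{i-1}[c_i-\tfrac12]\ \mbox{ if }n_i=0,\qquad d(v_i,w_i)\in n_i-1+2\Z\ \mbox{ if }n_i>0.\label{parity}\end{gather}
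For $n_i>0$ the condition $E_i\subset\B(v_i,n_i)$ is therefore equivalent to $d(v_i,w_i)\le n_i-1$. It involves $E_i$ only through $w_i$.\\

{\bf Definition:} We write $s\rhd s''$ if $s''$ is obtained in one of the following ways, for some $i$ with $n_i>0$. Changes of the pattern are made periodically.

(I) Take the datum of the sum of all reduced monomials $[j,m]$ with $m\le M_j$ other than $[i,M_i]$.

(II) If $n_i\ge2$, replace $(c_i,n_i)$ by $(c_i,n_i-1)$ and take the datum of the new pattern.

(III) Take the datum of the pattern obtained as follows.

$\bullet$ If $n_i=1$, replace $(c_i,1)$ by $(c_i-\frac12,0)$.

$\bullet$ If $n_i\ge2$ and $c_i\ge2$, replace $(c_i,n_i)$ by $(c_i-1,n_i-1)$.

$\bullet$ If $n_i\ge2$ and $c_i=1$, let $j<i$ be maximal with $c_j\ne\frac12$. The move is allowed only if $n_j=0$. Replace $(c_j,0)$ by $(c_j-\frac12,1)$. Replace $(1,n_i)$ by $(1,n_i-2)$ if $n_i\ge3$, and by $(\frac12,0)$ if $n_i=2$.

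\begin{satz}\label{graded} If $s\rhd s''$, then $n(s'')=n(s)-1$. We have
$$Z(s)-\V(s)=\bigcup_{s\rhd s''}Z(s'').$$
In particular, statement (c) of Theorem A holds.
\end{satz}

{\sc Proof:} {\it Step 1: Turning.} Let $n_i\ge2$ and $c_i=1$, and let $j$ be as in (III), so that $i-f\le j<i$. By (\ref{parity}) we have $E_{i-1}[0]=\varphi^{i-j}w_j$. To {\it turn} a chain means to replace $E_j$ by any edge at $w_j$, and then $E_l$ by the edge with midpoint $E_{l-1}[\frac12]$, for $l=j+1,\ldots,i-1$. This fixes $E_{i-1}[0]$. By (T2) it can move $E_{i-1}[1]$ to any neighbour of $E_{i-1}[0]$. It changes $E_i$ only if $j=i-f$.

{\it Step 2: If $s\rhd s''$, then $s\succeq s''$ and $n(s'')=n(s)-1$.} In case (I) we have $M''\le M$ and $M''_i<M_i$, so Lemmas \ref{basis}(b) and \ref{mono}(c) apply. In the other cases it suffices, by Lemma \ref{pattern}, to obtain a chain for the old pattern from a chain for the new one. Except in the last case of (III), the same edges will do. In that case $w_j=E_{j-1}[c_j-\frac12]$ and $E_i\subset\B(E_{i-1}[0],n_i-1)$. Turn the chain so that $E_j$ has midpoint $E_{j-1}[c_j]$.

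{\it Step 3.} Let $D$ have an $s$-point $x$, with chain $(E_i)$, and suppose $s(D)\ne s$. We must find $s''$ with $s\rhd s''\succeq s(D)$. If $E_i\subset\B(v_i,n_i-1)$ for some $i$, we have a chain for (II). So assume that, whenever $n_i>0$, the edge $E_i$ is the last edge of a geodesic $\gamma_i$ of length $n_i$ starting at $v_i$.

Suppose that some $\gamma_i$ passes through $z=E_{i-1}[c_i-1]$. If $n_i=1$ or $c_i\ge2$, we have a chain for (III). Otherwise turn the chain so that $E_{i-1}[1]$ becomes the vertex following $z$ on $\gamma_i$. If $n_j=0$, the result is a chain for (III). If $n_j>0$, the condition at $j$ is preserved, because $w_j$ has not moved. We claim that we then get a chain for (II) at $i$. For $n_i\ge3$ the new $v_i$ has distance $n_i-3$ from $w_i$, which suffices. For $n_i=2$ and $j\ne i-f$, the new $v_i$ is an end of $E_i$. For $n_i=2$ and $j=i-f$ we have $w_i=z=\varphi^fw_i$. In this case turn instead so that the direction of $E_i$ at $w_i$ is a fixed point of $\varphi^f$ on ${\mathbb P}^1(k)$. Again the new $v_i$ is an end of $E_i$.

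{\it Step 4.} Suppose that no $\gamma_i$ passes through $E_{i-1}[c_i-1]$. Join the points $x_i,\varphi x_{i-1},\varphi^2x_{i-2},\ldots$ by geodesics. By (\ref{parity}) this path leaves $x_i$ in the direction of $w_i$, and by our assumption it never turns back. So it is a geodesic ray. Everything is defined over a finite field $\F$, and $\F((u))$ is complete, so the end of the ray is a line $D_i'\subset D_i$. These lines are $\varphi$-stable.

Write $x_i=x_i(\sigma_i,r_i)$ with respect to $D'$. Then
$$x_i(\varphi\sigma_{i-1},pr_{i-1})=\varphi x_{i-1}=x_i(\sigma_i,r_i+\delta_i).$$
By (T3) this gives $r_i=\rho_i$ and $|y_i|\le M_i$. The types along the ray are the $\ty_i^s(r)$ with $r\ge\rho_i$, so the extension has exponents $(\alpha,\beta)$. As $M_j\ge M_{j+1}/p$, its class involves only basis vectors $[j,m]$ with $m\le M_j$. Since $s(D)\ne s$, some $[i,M_i]$ with $\delta_i>0$ is missing, by (\ref{stratum}). By Lemma \ref{mono}(c), move (I) at $i$ gives the required $s''$.\hfill$\Box$

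\section{Serre weights}\label{secwt}

For $\alpha,\beta\in\xi^{-1}\Z/\Z$ let $s_{\alpha,\beta}$ be the datum of the sum of all reduced monomials with $m<\kappa$. By Lemma \ref{basis} these are the only $s\in\E$ with $n(s)\ge ef$. The set $Z_{\alpha,\beta}=Z(s_{\alpha,\beta})$ is the closure of the set of extensions in $X$ with exponents $(\alpha,\beta)$, so it does not depend on $u$. As $\X$ is of pure dimension $ef$ \cite[Theorem 6.5.1]{eg}, its irreducible components are the $Z_{\alpha,\beta}$ and the $\St_\beta$.

Let $a_\bullet=(a_i)$ be a periodic sequence of integers in $[1,p]$. For each $i$ modulo $f$, fix an embedding of $F$ above the $i$-th embedding of $\F_q$. A crystalline representation has {\it weight $a_\bullet$} if its Hodge-Tate weights are $\{0,a_i\}$ at these embeddings and $\{0,1\}$ at all others. Here the cyclotomic character has weight $-1$. Up to twist, this is the Hodge type attached to the Serre weight $\bigotimes_i{\rm Sym}^{a_i-1}$. Put
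$$\beta(a_\bullet)=\sum_{j\ge1}(a_j+e-1)p^{-j}\quad\mbox{ modulo }\Z.$$

\begin{satz}\label{weights} Let $\beta=\beta(a_\bullet)$. The set ${\mathcal Y}$ of all $W$ which have a crystalline lift of weight $a_\bullet$ is $Z_{0,\beta}$ if $a_\bullet\ne(p,\ldots,p)$, and it is $Z_{0,\beta}\cup\St_\beta$ if $a_\bullet=(p,\ldots,p)$.
\end{satz}

{\sc Proof:} By \cite[Theorems 4.8.12 and 4.8.14]{eg}, the set ${\mathcal Y}$ is closed and of pure dimension $ef$, hence a union of components. It contains the stated components, because their general members have ordinary crystalline lifts of weight $a_\bullet$. For $Z_{0,\beta}$ one lifts the two characters, and then the extension class, the relevant $H^2$ being zero. For $\St_\beta$ see \cite[Lemma 5.5.4]{eg}.

Let $W\in{\mathcal Y}$. We claim that $s_{0,\beta}\succeq s(D(W))$. Put $\Lambda={\rm diag}(1,u)$. By \cite[Theorem 2.4.1]{gls} for $p>2$, and by \cite[Theorem 5.1]{wang} for $p=2$ and a suitable $\pi$, there are bases of $D(W)$ in which
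$$P_i=B_{i,1}\Lambda\cdots B_{i,e-1}\Lambda\cdot B_{i,e}\Lambda^{a_i},\qquad B_{i,j}\in{\rm GL}_2(k[[u]]).$$
Whenever the upper left entry of $B_{i,j}$ is not a unit, add $\tau$ times the second row to the first. This gives a family $D_\tau$ with $D_{\tau=0}=D(W)$.

Let $\tau\ne0$. Modulo $u$, the matrix of $\varphi^f$ has zero second column and an upper left entry $\lambda\ne0$. If $z$ lifts an eigenvector for $\lambda$, then $\lambda^{-n}\varphi^{fn}z$ converges to an eigenvector of $\varphi^f$. So $D_\tau$ has an unramified submodule of rank one. Its determinant shows that it is an extension with exponents $(0,\beta)$.

Give the $i$-th basis the weights $(0,a_{i+1}/p)$. The matrix $\Lambda^{a_i}$ is an isometry from the weights $(0,a_i)$ to the weights $(0,0)$. Hence $\val(P_i)\ge0$ and $\val(P_i^{-1})\ge-(e-1)-a_{i+1}/p\ge-e$. By Lemma \ref{mono}(a), the class of $D_\tau$ involves only monomials with $m\le\kappa$. A reduced monomial has $m\ne\kappa$, since $\kappa\in p\Z_{(p)}$. So $s_{0,\beta}\succeq s(D_\tau)$, and Proposition \ref{closed}(a) proves the claim.

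Thus $Z_{0,\beta}$ is the only component of $X$ in ${\mathcal Y}$. The set $\St_{\beta'}$ contains a point with datum $s_{\alpha',\beta'}$, where $\alpha'=\beta'-e/(p-1)$. If $\St_{\beta'}\subset{\mathcal Y}$, the claim therefore forces $\beta'=\beta=e/(p-1)$. Then $a_\bullet$ is $(p,\ldots,p)$ or $(1,\ldots,1)$. In the second case the members of ${\mathcal Y}$ are dual to generic fibres of finite flat group schemes, and these are not tr\`es ramifi\'ee, by Fontaine's ramification bound \cite{fo}.\hfill$\Box$\\

{\bf Remark:} After twisting, the non-Steinberg Serre weights of $W\in X$ correspond to the pairs $(\alpha,\beta)$ with $s_{\alpha,\beta}\succeq s(W)$. So they can be computed from (\ref{order}).

\section{The case $e=1$}\label{secunr}

Let $F$ be unramified and $p>2$. Choose $t_1$ with $t_1^\xi=-p$, and $t_{n+1}$ with $t_{n+1}^q+pt_{n+1}=t_n$. The classes of the $t_n$ modulo $p$ define the Lubin-Tate variable $t\in C$. We write $z\mapsto z^\sharp$ for the multiplicative map from $C$ to the completion of $\overline F$. Choose $u_0\in C$ with $u_0^\sharp=t_1$, and take $\pi=-p$ and $u=u_0^\xi$.

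\subsection{Comparison of bases}

Let $0<\ell<\xi$ and $w\in\Z/\xi\Z$, and put $\alpha=w/\xi$, $\beta=(w-\ell)/\xi$. There is a unique periodic sequence of integers $a_j\in[1,p]$, not all equal to $p$, such that the numbers
$$m_j=\sum_{l\ge1}a_{j+l}p^{-l}$$
satisfy $m_0\equiv\beta-\alpha$ modulo $\Z$. We have $m_j\ne1$ and $m_j\le\kappa-1/\xi$.

For two characters with exponents $\alpha,\beta$, \cite[Corollary 4.10]{gk} gives $f$ independent extension classes, indexed by $\Z/f\Z$, and one more in the cyclotomic case which plays no role here. We write $j$ for the index called $-j$ there. For $\I\subset\Z/f\Z$ the set $\V(\ell,w,\I)$ consists of the extensions in whose class only indices from $\I$ occur. Its subset $\V^0(\ell,w,\I)$ consists of those in which all of them occur.

Put $z_1=t^{\xi(1-1/q)}$, $z_{l+1}=t^\xi z_l^{1/p}$ and $\mu=\xi m_j$. By \cite[Theorem 4.4 and Lemma 6.10(e)]{gk}, the Lubin-Tate $\varphi$-cocycle of the $j$-th class is, up to a scalar and a power of Frobenius,
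\begin{gather}t^{-\mu}\quad\mbox{if }m_j<1,\qquad\quad t^{-\mu}\Big(1+\mu\sum_{l=1}^fz_l\Big)\quad\mbox{if }m_j>1.\label{lt}\end{gather}

\begin{pro}\label{compare} The $j$-th class of \cite{gk} corresponds under Proposition \ref{bij} to a non-zero multiple of the class of $[j,m_j]$.
\end{pro}

{\sc Proof:} {\it Step 1: The difference of $u_0^{-\mu}$ and (\ref{lt}) has positive valuation.} Put $\gamma_l=\val(z_l)$. Then $\gamma_1=1-1/q$ and $\kappa-\gamma_{f+1}=(\kappa-\gamma_1)/q<1/\xi$, so $m_j<\gamma_{f+1}<\kappa$. We use that $\val(z^\sharp-1)=\val(z-1)$ if $\val(z-1)<\kappa$. From $t_1=t_2^q+pt_2$ we get $t_1\equiv t^\sharp+p(t^{1/q})^\sharp$ modulo $p^2$. Hence
\begin{gather}(u_0/t)^\sharp\equiv1+p(t^{1/q-1})^\sharp.\label{sharp}\end{gather}
Here and below congruences are modulo elements of valuation at least $\kappa$. In particular $\val(u_0/t-1)\ge\gamma_1$. This settles the case $m_j<1$, in which $m_j\le1-1/\xi<\gamma_1$.

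If $m_j>1$, then $f\ge2$ and $2\gamma_1>\kappa$. As $-p=(u_0^\xi)^\sharp$, formula (\ref{sharp}) gives $(u_0/t)^\sharp\equiv1-z_1^\sharp$ and $z_{l+1}^\sharp\equiv-p(z_l^{1/p})^\sharp$. Since $1+2\gamma_1/p>\kappa$, we have
$$(1-z_l)^\sharp\equiv\big(1-(z_l^{1/p})^\sharp\big)^p\equiv1-z_l^\sharp+z_{l+1}^\sharp.$$
The product over $1\le l\le f$ is congruent to $1-z_1^\sharp+z_{f+1}^\sharp$. So $u_0/t$ and $1-\sum_{l\le f}z_l$ agree up to valuation at least $\gamma_{f+1}$. Raise this to the power $-\mu$.

{\it Step 2.} Let $\chi$ be the ratio of the two characters, so that $N_C=\chi\otimes_{\F_p}C$. Let ${\mathcal H}\subset\G_F$ be the subgroup fixing all $t_n$. The monomial $y=[j,m_j]$ is $\lambda u_0^{-\mu}$ with $\lambda\in\chi\otimes_{\F_p}k$. The tame quotient of $\G_\infty$ acts on $u_0$ as on $t_1$, so ${\mathcal H}$ fixes $\lambda$. Let $y'$ be the product of $\lambda$ and (\ref{lt}). It is fixed by ${\mathcal H}$, and $\nu(y-y')>0$.

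Give the extension with cocycle $y=\varphi\sigma-\sigma$ its small action. Condition (\ref{small}) implies $\nu(g\sigma-\sigma)>0$ for all $g$. Changing $\sigma$ by an element of $N_C$ of positive norm $\nu$, we get a section $\sigma'$ with $\varphi\sigma'-\sigma'=y'$. For $g\in{\mathcal H}$, the element $g\sigma'-\sigma'$ is fixed by $\varphi$ and has $\nu>0$, so it vanishes. Thus $y'$ is a Lubin-Tate cocycle of this extension. Finally, restriction from $\G_F$ to ${\mathcal H}$ is injective on $H^1(\G_F,\chi)$, because $\chi\ne1$ and $\G_F/{\mathcal H}$ is abelian.\hfill$\Box$\\

The $[j,m_j]$ are the monomials with $\kappa/p\le m<\kappa$. So up to scalars their classes are those of the reduced monomials with $m<\kappa$. By (\ref{stratum}), each $\V^0(\ell,w,\I)$ lies in a single stratum $\V(s)$. The generic case of \cite{gk}, written there as ${\mathcal E}(\ell)=\emptyset$, is the case where all $a_j<p$.

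\begin{kor}\label{generic} Assume that all $a_j<p$ and that $\I\ne\emptyset$. Then $\V^0(\ell,w,\I)$ is a stratum. The reducible points of its closure are exactly the following. Choose periodic signs $\epsilon_j$ with $\epsilon_j=\epsilon_{j-1}$ for $j\notin\I$, and put
$$h_j=\sum_{l\ge1}\epsilon_{j+l-1}a_{j+l}p^{-l},\qquad\theta=\frac{m_0-h_0}2.$$
Take the extensions in $X$ with exponents $(\alpha+\theta,\beta-\theta)$ whose class lies in the span of the $[j,h_j]$ with $j\in\I$ and $\epsilon_j=1$.
\end{kor}

{\sc Proof:} We have $m_{j+1}/p<m_j<1$, and the $[j,m_j]$ are reduced. So $\I=\{j\,|\,\delta_j>0\}$, which proves the first assertion. Also $b_j=m_j$, and the pattern (\ref{own}) is $(a_j,1)$ for $j\in\I$ and $(a_j+\frac12,0)$ for $j\notin\I$.

In a reducible $D$, an edge $E_j$ runs from its upper end $x_j(\sigma_j,h_j)$ to $x_j(\sigma_j,h_j-\epsilon_j)$, for some $\sigma_j$, $h_j$ and $\epsilon_j=\pm1$. By (T3) these edges form a chain if and only if
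\begin{gather*}
h_j=ph_{j-1}-\epsilon_{j-1}a_j\quad\mbox{and}\quad|y_j|\le h_j\qquad\mbox{for all }j,\\
\epsilon_j=\epsilon_{j-1}\quad\mbox{and}\quad|y_j|\le h_j-\epsilon_j\qquad\mbox{for }j\notin\I.
\end{gather*}
The recursion gives the stated $h_j$, and $0<\epsilon_jh_j<1$. So the bounds on the $y_j$ describe the stated span. The points $x_j(\sigma_j,h_j)$ have the type of an upper end exactly when the exponents are as stated.\hfill$\Box$\\

{\bf Remark:} After reversing the indices, these are the conditions (3) in the introduction of \cite{gk}, the set $J$ there being given by the negative signs.

\subsection{Example}

Let $f\ge2$, $\ell=q-3$ and $w=-1$. Then $(\alpha,\beta)=(-1/\xi,1/\xi)$ and $m_0=(q+1)/\xi$.

\begin{pro}\label{counter} The closure of $\V^0(q-3,-1,\{0\})$ contains a split unramified representation. Every unramified representation in this closure has Frobenius trace zero.
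\end{pro}

The split unramified representations form a single member $\V(0,0,\emptyset)$ of the partition in \cite{gk}. So that partition violates the frontier condition, and case (b) of \cite[Corollary 5.2]{gk} requires a restriction on the special fibre.\\

{\sc Proof:} We describe a $\varphi$-module by the matrix $P$ of $\phi=\varphi^f$ on $D_0$. By Proposition \ref{compare} the members of our set are given by
$$P(a,b,c)=\begin{pmatrix}au^{-1}&c\\0&bu\end{pmatrix}=\begin{pmatrix}0&c\\-ab/c&bu\end{pmatrix}\begin{pmatrix}1&0\\ac^{-1}u^{-1}&1\end{pmatrix},$$
with $a,b,c\in k^\times$. Consider the family $P_\tau=\left(\begin{smallmatrix}\tau u^{-1}&1\\-1&0\end{smallmatrix}\right)$. For $\tau\ne0$ it differs from $P(\tau,\tau^{-1},1)$ by a left factor congruent to $1$ modulo $u$. As $q\ge9$, the map $G\mapsto P_\tau\phi(G)P(\tau,\tau^{-1},1)^{-1}$ is a contraction of $1+uM_2(k[[u]])$. Its fixed point is an isomorphism between the two modules. Give $D_0$ the weights $(0,1/q)$ and transport them by $\varphi$ to $D_1,\ldots,D_{f-1}$. The only non-zero gap is $1+1/q=\delta_0$, so Lemma \ref{contract} applies. The fibre at $\tau=0$ is split and unramified.

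For the second assertion consider the following property of a lattice $L\subset D_0$: its matrix can be written as
\begin{gather}P=B(1+u^{-1}S),\qquad S^2=0,\qquad{\rm tr}\,B(0)=0,\label{star}\end{gather}
with $B\in{\rm GL}_2(k[[u]])$ and $S\in M_2(k)$. It does not depend on the basis of $L$, because $\phi(G)\equiv G(0)$ modulo $u^q$ for $G\in{\rm GL}_2(k[[u]])$. Every member of our set has such a lattice. Write $P=\sum_nP^{(n)}u^n$. Property (\ref{star}) implies $P^{(-1)}=P^{(0)}S$ and $B(0)=P^{(0)}-P^{(1)}S$. So if $P^{(0)}$ is invertible, then
\begin{gather}{\rm tr}\big(P^{(0)}-P^{(1)}(P^{(0)})^{-1}P^{(-1)}\big)=0.\label{trace}\end{gather}

Let $W$ be an unramified point of the closure. Over a smooth chart of $\X$, the lattices with $uP$ integral and $\det P$ a unit form a proper space, as in Proposition \ref{closed}. So $D(W)$ has such a lattice $L$ which lies in the closure of those satisfying (\ref{star}). As a vertex of $T_0$ it satisfies
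$$(q-1)\,d(L,Q_0)\le d(L,\phi L)\le2,$$
where the vertex $Q_0=\phi Q_0$ is the centre. Hence $L=Q_0$. So $P^{(-1)}=0$, and $P^{(0)}$ is the matrix of a Frobenius element or its inverse on $W$. Equation (\ref{trace}) passes to the limit in a local basis near $L$, and gives ${\rm tr}\,P^{(0)}=0$.\hfill$\Box$

\end{document}
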